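\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp online containers and the list chromatic number of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The container theorem of Saxton and Thomason places the independent sets
  of an $r$-uniform hypergraph inside containers that are built online and
  have degree measure at most about $1-1/r!$. We lower this to $1-1/r$,
  which is best possible. For simple hypergraphs we prove a finer, layered,
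  container theorem, which measures how little information is needed to
  exclude each vertex.

  It follows that the least list chromatic number of a simple $r$-uniform
  hypergraph of average degree~$d$ is $(1+o(1))(\log d)/\kappa_r$, for an
  explicit constant $\kappa_r$; for instance $\kappa_3=\log 9$, and
  $\kappa_r-r\to0$ as $r\to\infty$. This proves a conjecture of M\'eroueh
  and Thomason, and with it a weaker one of Saxton and Thomason. The
  constant was previously known only for $r=2$.
\end{abstract}

\maketitle

\section{Introduction}

A collection of {\em containers} for an $r$-uniform hypergraph, or
$r$-{\em graph}, is a family of vertex sets such that each independent set is
a subset of one of them. Such a family is useful if it has few members and
none of them is close to the whole vertex set. That useful families exist in
great generality was discovered by Balogh, Morris and Samotij~\cite{BMS} and
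by Saxton and Thomason~\cite{ST}.

The main theorem of~\cite{ST} has two features that suit it to hypergraphs
which are far from regular. Sets are measured by the sum of their degrees,
and the containers are built {\em online}: the part of a container lying
among the first $w$ vertices is determined by information about those
vertices alone. (In~\cite{ST} the online property is proved for simple
hypergraphs, and in~\cite{STo} for all.) The containers have degree measure
at most about $1-1/r!$, whereas independent sets have measure at most $1-1/r$.
As explained in~\cite[\S\S3.5--3.6]{ST}, the algorithm used there really can
return containers of measure $1-1/r!$, and although they can be shrunk by
iteration, iteration destroys the online property.

Much of the later work on the container theorem concerns the way the number
of containers depends on~$r$. Balogh and Samotij~\cite{BS} made the
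dependence polynomial, Campos and Samotij~\cite{CS} made it quadratic, and
Campos and Cheng~\cite{CC} have recently reduced it to a factor of order
$\log r\log n$, where $n$ is the number of vertices; see also
Ortega~\cite{O}. These theorems are not online. As far as we know, the bound
$1-1/r!$ has not been improved, nor has the bound for list colouring that
depends on it.

We prove two container theorems. The first, Theorem~\ref{thm:online}, gives
online containers of measure essentially $1-1/r$. This is enough to prove the
lower bound on the list chromatic number that was conjectured in~\cite{ST}.
For simple $r$-graphs with $r\ge4$, however, that bound is not the truth. The
second theorem, Theorem~\ref{thm:layer}, replaces the single container by a
chain of containers drawn from collections of increasing size, and it yields
the correct constant for every~$r$.

The colouring results are described in~\S\ref{sec:applics} and the container
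theorems in~\S\ref{sec:containers}. Theorem~\ref{thm:online} has a short
proof, given in~\S\ref{sec:alg}. Theorem~\ref{thm:layer} is proved
in~\S\ref{sec:lemmas} and~\S\ref{sec:calc}. We deduce the lower bounds for
colouring in~\S\ref{sec:list} and discuss optimality in~\S\ref{sec:opt}.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$, and logarithms are natural unless a base is
shown. Always $r\ge2$, and $G$ is an $r$-graph on $[n]$ with $e(G)>0$ edges. It is
{\em simple} if no two edges share more than one vertex. The degree of $v$ is
$d(v)$, and $d^{(j)}(v)$ is the greatest number of edges containing a $j$-set
that includes~$v$. The {\em degree measure} of $S\subset[n]$ is
$\mu(S)=\sum_{v\in S}d(v)/(r\,e(G))$. The entropy of a random variable $X$ is
$H(X)$, and $H(p)$ is the entropy of a Bernoulli variable of mean~$p$.

\section{Applications to list colouring}\label{sec:applics}

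The {\em list chromatic number} $\chi_l(G)$ is the least $\ell$ such that,
however lists of $\ell$ colours are assigned to the vertices, each vertex can
pick a colour from its list so that no edge is monochromatic. Extending a
theorem of Alon~\cite{A} for graphs, Saxton and Thomason~\cite{ST} proved that
a simple $r$-graph of average degree~$d$ satisfies
$$
\chi_l(G)\,\ge\,(1+o(1))\frac{1}{(r-1)^2}\log_r d\,.
$$
For regular $r$-graphs they obtained $1/(r-1)$ in place of $1/(r-1)^2$, and
they conjectured that regularity is unnecessary.

M\'eroueh and Thomason~\cite{MT} then found the list chromatic number of
random $r$-partite $r$-graphs. Their answer involves a number $f(r,0)$, defined
by an optimisation problem that we recall in~\S\ref{sec:opt}. They showed
that there are simple $d$-regular $r$-graphs with
$\chi_l=(1+o(1))\log d/\log(1/f(r,0))$. For $r\ge4$ this is larger than even
the regular bound of~\cite{ST}, by a factor asymptotic to $\log r$ for
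large~$r$. They conjectured that it is a lower bound for every simple
$r$-graph of average degree~$d$.

We prove this conjecture and make the constant explicit. Put $k=r-1$, let
$\omega\ge0$ be the largest real solution of
$\omega=k(e^\omega-1)/(e^\omega+k-1)$, and let
\begin{equation}\label{eq:kappa}
\alpha=\frac1{e^\omega+k-1},\qquad \beta=e^\omega\alpha,\qquad
\kappa_r=k\log\frac{r}{k\beta}+\omega .
\end{equation}
Thus $\beta+(k-1)\alpha=1$ and $\omega=k(\beta-\alpha)$.

\begin{thm}\label{thm:chil}
  Let $r$ be fixed. Every simple $r$-graph $G$ of average degree $d$ satisfies
  $$
  \chi_l(G)\,\ge\,(1+o(1))\,\frac{\log d}{\kappa_r}
  $$
  as $d\to\infty$. Moreover $f(r,0)=e^{-\kappa_r}$, and there are simple
  $d$-regular $r$-graphs for which equality holds.
\end{thm}

For $r\le3$ we have $\omega=0$, so $\kappa_2=\log2$ and $\kappa_3=\log9$. The
next value is $\kappa_4=3.64\ldots$, where the bounds of~\cite{ST} have
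$12.47\ldots$ in general and $4.15\ldots$ for regular $4$-graphs. For large $r$
we have $\kappa_r=r+o(1)$, against $(r-1)^2\log r$ in~\cite{ST}.

In~\cite{STo} the bounds of~\cite{ST} were extended to a wider class of
$r$-graphs. We obtain the correct constant for that class too.

\begin{thm}\label{thm:chil2}
  Let $r$ be fixed. Let $G$ be an $r$-graph of average degree~$d$ in which
  $d^{(j)}(v)\le d^{(r-j)/(r-1)+o(1)}$ for all $v$ and all $2\le j\le r$. Then
  $$
  \chi_l(G)\,\ge\,(1+o(1))\,\frac1{r-1}\log_r d\,.
  $$
\end{thm}

Balanced complete $r$-partite $r$-graphs satisfy the hypothesis and attain the
bound (see~\cite[\S8]{ST}).

\section{Containers}\label{sec:containers}

\subsection{The co-degree function}

Let $G$ have average degree $d$ and let $\tau>0$. As in~\cite{ST}, define
$\delta_j$ by $\delta_j\tau^{j-1}nd=\sum_v d^{(j)}(v)$. The overlaps between
edges will enter through the quantity
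$$
\delta^*(G,\tau)\,=\,\sum_{j=2}^r\binom{r-1}{j-1}\delta_j\,.
$$
The co-degree function $\delta(G,\tau)$ of~\cite{ST} is the same sum with
coefficients $2^{\binom r2-1-\binom{j-1}2}$. These are at least
$2^{r-2}\ge\binom{r-1}{j-1}$, so $\delta^*(G,\tau)\le\delta(G,\tau)$.

\subsection{Online containers}

A function $C:\mathcal P[n]\to\mathcal P[n]$ is {\em online} if
$C(T)\cap[w]=C(T\cap[w])\cap[w]$ for all $T\subset[n]$ and $w\in[n]$.

\begin{thm}\label{thm:online}
  Let $G$ be an $r$-graph on $[n]$ of average degree $d$, let $0<\tau\le1/2$
  and let $\zeta>0$. Then there is an online function $C$ such that each
  independent set $I$ has a subset $T$ with
  \begin{itemize}
  \item[(a)] $I\subset C(T)$,
  \item[(b)] $\mu(T)+|T|/n\le2\tau/\zeta$, and
  \item[(c)] $\mu(C(T))\le1-1/r+2\zeta+\frac12\sqrt{\delta^*(G,\tau)}$.
  \end{itemize}
  The same holds for an arbitrary set $I\subset[n]$ if the bound in~(b) is
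  multiplied by $1+\eta$ and that in~(c) is increased by $\eta$, where
  $\eta=e(G[I])/(\tau^rnd)$.
\end{thm}

For comparison, the main theorem of~\cite{ST}, in the form given
in~\cite{STo}, assumes $\delta(G,\tau)\le\zeta$ and gives
$\mu(T)\le2r\tau/\zeta$, $|T|\le2r\tau n/\zeta^2$ and
$\mu(C(T))\le1-1/r!+4\zeta+2r\tau/\zeta$.

The term $1-1/r$ cannot be lowered, because in an $r$-partite $r$-graph the
union of $r-1$ classes is independent and has that measure. One might hope
for online containers spanning only $o(e(G))$ edges, but
Proposition~\ref{prop:had} shows that these need not exist.

\subsection{Layered containers}\label{subsec:layer}

For a simple $r$-graph, Theorem~\ref{thm:online} is used with $\tau$ a little
larger than $d^{-1/(r-1)}$. It says that a description of length about
$nd^{-1/(r-1)}$ excludes from $I$ a set of measure~$1/r$. But some vertices
might be excluded by a much shorter description, and further vertices by a
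longer one. The next definition records this. Lengths are compared with the
position of the vertex rather than with~$n$, which is what takes the place of
the online property.

\begin{defn}\label{def:depth}
  Let $h\in\mathbb N$, let $d>1$ and put $\lambda=d^{1/h}$. The {\em rank}
  $\rho(v)$ of $v\in[n]$ is the least integer $\rho\ge h+1$ with
  $v\le\lambda^\rho$. Let $J=\rho(n)$. A {\em chain} is a sequence
  $[n]\supset C_1\supset\cdots\supset C_J$. The {\em depth} $\sigma(v)$ of $v$
  with respect to the chain is the largest $s\in[h]$ for which
  $v\notin C_{\rho(v)-s}$, or zero if there is no such~$s$.
\end{defn}

The set $C_j$ will have a description of length roughly $\lambda^j$. So a vertex
$v\ge d$ of depth $s\ge1$ is excluded by a description of length roughly $vd^{-s/h}$.

To see what depths should be expected, think of a random $r$-partite
$r$-graph of degree~$d$. Subsets of the first $r-1$ classes, of densities
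$d^{-s_1/h},\ldots,d^{-s_{r-1}/h}$, typically form an independent set with most
of the last class once $s_1+\cdots+s_{r-1}>h$. Listing the $i$th subset gives
depth about $s_i$ to nearly all of the $i$th class. The layered theorem says
that, on average over the vertices, no simple hypergraph behaves worse than this.

\begin{defn}
  A non-decreasing function $\phi:\{0,\ldots,h\}\to[0,1]$ with $\phi(0)=0$ is
  {\em admissible} if $\phi(s_1)+\cdots+\phi(s_{r-1})\ge1$ whenever
  $s_1+\cdots+s_{r-1}\ge h$.
\end{defn}

\begin{thm}\label{thm:layer}
  Fix $r$, $h$, an admissible function $\phi$ and $\eps>0$, and let $d$ be
  sufficiently large. Let $G$ be a simple $r$-graph on $[n]$ of minimum
  degree at least~$d$. Then there are collections
  $\C_1,\ldots,\C_J\subset\mathcal P[n]$, with $\log|\C_j|\le\lambda^{j+2}$,
  such that for every independent set $I$ there is a chain with
  \begin{itemize}
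  \item[(a)] $I\subset C_j\in\C_j$ for all $j$, and
  \item[(b)] $\sum_v\mu(v)\phi(\sigma(v))\ge1/r-\eps$.
  \end{itemize}
\end{thm}

If $\phi$ is the indicator of $s\ge h/(r-1)$, we get a statement much like
Theorem~\ref{thm:online}. If $\phi(s)=s/h$, we find that the average depth is
at least about $h/r$. For list colouring the best $\phi$ is a ramp,
intermediate between these two.

\section{The algorithm}\label{sec:alg}

The algorithm for Theorem~\ref{thm:online} has the general form used
in~\cite{ST,STo}: the vertices are inspected in order, and a rule decides
which of them are to be queried. What is new is the rule. It is based on a
potential that rises sharply whenever a queried vertex is found to lie
in~$I$. In this respect it resembles the hard-core algorithm of Campos and
Samotij~\cite{CS}, though the potential is a different one.

Our potential is the value of a one-player game. A set $S$, initially empty,
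is built as the vertices arrive. When $v$ arrives the player may pay $d(v)$ to
{\em block} it; otherwise $v$ joins $S$ with probability~$\tau$. At the end
the player pays $\tau^{-r}$ for each edge inside~$S$. Let $\Phi_v(S)$ be the
least expected future payment when the vertices of $[v]$ have produced~$S$. So
$\Phi_n(S)=\tau^{-r}e(G[S])$ and, for $S\subset[v-1]$,
\begin{equation}\label{eq:bellman}
\Phi_{v-1}(S)=\Phi_v(S)+\min\{d(v),\tau\Delta_v(S)\},\quad\text{where }
\Delta_v(S)=\Phi_v(S\cup\{v\})-\Phi_v(S).
\end{equation}

\begin{lem}\label{lem:value}
  $\Phi_0(\emptyset)\ge\bigl(1/r-\frac12\sqrt{\delta^*(G,\tau)}\,\bigr)nd$.
\end{lem}

\begin{proof}
  Let $X_1,\ldots,X_n$ be independent Bernoulli variables of mean~$\tau$, and
  play optimally, an unblocked $v$ joining $S$ if $X_v=1$. After $v$ has been
  treated, give each edge $e$ the weight
  $\prod_{u\in e\cap[v]}\tau^{-1}\one_{u\in S}$. The total weight is $e(G)$ at
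  the start and $\tau^{-r}e(G[S])$ at the end. If $v$ is not blocked, the
  conditional expectation of the total is unchanged. If $v$ is blocked, the
  total falls by at most
  $$
  Y_v=\sum_{e\ni v}\ \prod_{u\in e\cap[v-1]}X_u/\tau\,\le\,d(v)+(Y_v-d(v))_+\,.
  $$
  Hence $e(G)\le\Phi_0(\emptyset)+\sum_v\E(Y_v-d(v))_+$. Now $\E Y_v=d(v)$, so
  $\E(Y_v-d(v))_+\le\frac12\sqrt{\operatorname{Var}Y_v}$. Moreover
  $$
  \operatorname{Var}Y_v\,\le\sum_{e,f\ni v}(\tau^{1-|e\cap f|}-1)\,\le\,
  d(v)\sum_{j=2}^r\binom{r-1}{j-1}d^{(j)}(v)\tau^{1-j}.
  $$
  By the Cauchy--Schwarz inequality,
  $\sum_v\sqrt{\operatorname{Var}Y_v}\le nd\sqrt{\delta^*(G,\tau)}$. Since
  $e(G)=nd/r$, the lemma follows.
\end{proof}

\begin{tabbing}
\quad\={\sc Algorithm}\\
\>\quad\={\sc input}\qquad\=a set $I\subset[n]$\\
\>\>{\sc output}\>sets $T,C\subset[n]$\\[1ex]
\>\>put $T=\emptyset$ and $C=[n]$\\
\>\>for $v=1,\ldots,n$ do:\\
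\>\>\quad\=if $\tau\Delta_v(T)\ge\zeta(d(v)+d)$ then\\
\>\>\>\quad add $v$ to $T$ if $v\in I$, and remove $v$ from $C$ if $v\notin I$
\end{tabbing}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
  Let $C(I)$ be the set $C$ that is output on input~$I$. This function is
  plainly online, and $T\subset I\subset C(I)$. The algorithm behaves in the
  same way on input $T$ as on input $I$, so $C(T)=C(I)$, which gives~(a).

  Now follow the quantity $\Phi_v(T\cap[v])$, using~\eqref{eq:bellman}. If
  $v\in T$ it rises by at least
  $(1-\tau)\Delta_v(T\cap[v-1])\ge\zeta(d(v)+d)/(2\tau)$. If $v\notin T$ it falls
  by at most $d(v)$, and if $v\in C\setminus T$ it also falls by at most
  $\zeta(d(v)+d)$. Its final value is at most $\eta nd$. Therefore
  $$
  \frac{\Phi_0(\emptyset)}{nd}+\frac{\zeta}{2\tau}\Bigl(\mu(T)+\frac{|T|}n\Bigr)
  \,\le\,\eta+\min\{1,\,1-\mu(C)+2\zeta\}.
  $$
  Assertion~(b) follows because $\Phi_0(\emptyset)\ge0$, and~(c) follows from
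  Lemma~\ref{lem:value}.
\end{proof}

\section{Two lemmas about polynomials}\label{sec:lemmas}

To prove Theorem~\ref{thm:layer} we shall reveal a random independent set
gradually and follow the edges that have not yet lost a vertex. The danger
is that one batch of information excludes a vertex from every such edge,
although each single vertex was likely to survive. The first lemma shows that
an event of this kind is detected by a polynomial of low degree. The second
shows that the values of such polynomials have short descriptions, so that
they can be revealed in advance. The lemmas fit together because the monomials
produced by the first split into two light halves, which is exactly what the
second requires.

\subsection{A detecting polynomial}

The use of polynomials to study limited independence is classical; see, for
example,~\cite{BGP}. The central calculation below is the ground state
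substitution for a reversible Markov chain.

\begin{lem}\label{lem:poly}
  Let $U$ be a finite non-empty set, let $a\in(0,1]^U$ and let
  $\theta,\gamma>0$. Call $A\subset U$ {\em light} if $\sum_{v\in A}a_v<\theta$.
  There are $K,\gamma'>0$, depending only on these data, such that for every
  $x\in[0,1-\gamma]^U$ with $a\cdot x\le\theta-\gamma$ there is a polynomial
  $R$ in variables $(q_v)_{v\in U}$, with coefficients in $[-K,K]$, for which
  \begin{itemize}
  \item[(i)] in each separate variable, $R$ has degree at most two and is
    concave on $[0,1]^U$,
  \item[(ii)] the variables of each monomial of $R$ lie in a set
    $A\cup B\cup\{v\}$ with $A$ and $B$ light,
  \item[(iii)] $R(x)\le-\gamma^2$, and
  \item[(iv)] if $q\in[0,1]^U$ and $R(q)\le-\gamma^2/2$, then $q_v<1$ for all
    $v$ and $a\cdot q\le\theta-\gamma'$.
  \end{itemize}
\end{lem}

\begin{proof}
  Write $S+v$ for $S\cup\{v\}$ when $v\notin S$, and $\partial_S$ for the mixed
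  partial derivative in the variables of~$S$. For light $S$ put
  $f(S)=\theta-\sum_{v\in S}a_v$ and $c(S,v)=(a_v/f(S)-1)_+$. Thus $c(S,v)=0$ if
  $S+v$ is light, and $1+c(S,v)=a_v/f(S)$ if it is not. Define the multilinear
  polynomial
  $$
  Q(\xi)=\sum_{S\text{ light}}f(S)\prod_{v\in S}\frac{x_v-\xi_v}{1-x_v}\,.
  $$
  Let $\E_q$ denote expectation when the $\xi_v$ are independent Bernoulli
  variables of means $q_v$, and set
  $$
  R(q)=\E_q\Bigl[\Bigl(\sum_v\xi_v-1\Bigr)Q(\xi)^2\Bigr]
  +\sum_{S\text{ light}}\,\sum_{v\notin S}q_v\,c(S,v)\,(\partial_SQ(q))^2
  \prod_{u\in S}q_u(1-q_u).
  $$
  The coefficients are bounded uniformly in $x$, and~(ii) holds because every
  monomial of $Q$ has light support.

  The first part of $R$ is multilinear. In the second part, fix~$v$. If
  $c(S,v)>0$ then $\partial_SQ$ does not involve $q_v$, so the terms belonging
  to $v$ are linear in~$q_v$. For $u\ne v$, pair each $S$ not containing $u$
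  with $S+u$. The coefficient of $q_u^2$ in the pair is zero if $S+u$ is not
  light, and otherwise it is
  $$
  q_v\,\bigl(c(S,v)-c(S+u,v)\bigr)\,(\partial_{S+u}Q(q))^2
  \prod_{i\in S}q_i(1-q_i)\,\le\,0 .
  $$
  This proves~(i).

  Let $q\in[0,1)^U$ and expand
  $Q(\xi)=\sum_SF(S)\prod_{v\in S}(q_v-\xi_v)/(1-q_v)$, where $F$ vanishes off the
  light sets. The products here are orthogonal under $\E_q$, with second
  moments $\pi(S)=\prod_{v\in S}q_v/(1-q_v)$. Hence
  $$
  \E_qQ^2=\sum_S\pi(S)F(S)^2,\qquad
  \E_q[\xi_vQ^2]=q_v\sum_{S\not\ni v}\pi(S)(F(S)-F(S+v))^2 .
  $$
  Also $(\partial_SQ(q))^2\prod_{u\in S}q_u(1-q_u)=\pi(S)F(S)^2$. So a pair
  $(S,v)$, with $S$ light and $S+v$ not light, contributes
  $q_v\pi(S)a_vF(S)^2/f(S)$ in all to $R(q)$. If $S+v$ is light, then
  $$
  (F(S)-F(S+v))^2\,\ge\,a_v\Bigl(\frac{F(S)^2}{f(S)}-\frac{F(S+v)^2}{f(S+v)}\Bigr),
  $$
  because $a_v=f(S)-f(S+v)$ and so the two sides differ by
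  $f(S)f(S+v)\bigl(\frac{F(S)}{f(S)}-\frac{F(S+v)}{f(S+v)}\bigr)^2$. Using
  $q_v\pi(S)=(1-q_v)\pi(S+v)$, we obtain
  \begin{align*}
  R(q)&\ge\sum_{S\text{ light}}\pi(S)\frac{F(S)^2}{f(S)}
  \Bigl(\sum_{v\notin S}q_va_v-\sum_{v\in S}(1-q_v)a_v-f(S)\Bigr)\\
  &=(a\cdot q-\theta)\sum_{S\text{ light}}\pi(S)\frac{F(S)^2}{f(S)}\,.
  \end{align*}
  At $q=x$ we have $F=f$ on light sets, and equality holds. The term $S=\emptyset$
  then gives $R(x)\le-\gamma\theta\le-\gamma^2$, which is~(iii).

  The inequality also shows that $R(q)\ge0$ if $q\in[0,1)^U$ and
  $a\cdot q\ge\theta$. If some $q_v=1$ then $\sum_v\xi_v\ge1$, and again
  $R(q)\ge0$. From any other point of $[0,1]^U$ we reach a point of one of
  these two kinds by increasing one coordinate by at most
  $(\theta-a\cdot q)/\min_va_v$. As $R$ has bounded derivatives, (iv) follows.
\end{proof}

\subsection{Few approximate values}

The next lemma is a weighted form of a theorem of Bri\"et and Gopi~\cite{BG},
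which rests in turn on the lower bound of Kerenidis and de Wolf~\cite{KW} for
locally decodable codes. We use the same method of pruned matrices (now often
called Kikuchi matrices). We give the proof because we need unequal sampling
rates and cannot afford a factor $\log n$.

Two standard facts are required. Let $\Gamma=(\Gamma_u)$ be a standard Gaussian
vector. Sudakov's inequality~\cite[Theorem~3.18]{LT} states that if the points of
a finite set $Z$ are at Euclidean distance at least $\delta$ from one another,
then $\delta\sqrt{\log|Z|}=O(\E\max_{z\in Z}\langle\Gamma,z\rangle)$. The
non-commutative Khintchine inequality~\cite{TJ} (see~\cite[\S2]{BG}) states
that $\E\|\sum_u\Gamma_uM_u\|=O\bigl((\log(2N)\sum_u\|M_u\|^2)^{1/2}\bigr)$
for $N\times N$ matrices $M_u$, in the operator norm.

Let $X$ be a finite set and let $\mathbf S\subset X$ contain each $x$
independently with probability $p_x\in(0,1)$. For disjoint $A,B\subset X$ put
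$p(A,B)=\Prb(\mathbf S\cap(A\cup B)=A)$. Write $z^A=\prod_{x\in A}z_x$. Call a
polynomial {\em spread} if it can be written $\sum_ic_iz^{A_i\cup B_i}$, with
$A_i\cap B_i=\emptyset$, so that $\sum_i|c_i|\le1$ and, for each~$i$,
\begin{equation}\label{eq:spread}
\sum_{l\,:\,(A_l\cup B_l)\cap(A_i\cup B_i)\ne\emptyset}\
\frac{|c_l|}{\min\{p(A_l,B_l),p(B_l,A_l)\}}\,\le\,1 .
\end{equation}

\begin{lem}\label{lem:net}
  Let $(g_u)$ be a finite family of spread polynomials, let $\nu$ be a
  probability measure on the indices~$u$, and let $0<\delta<1$. Suppose that
  $Z\subset[-1,1]^X$ and that $\sum_u\nu(u)|g_u(z)-g_u(z')|\ge\delta$ for all
  distinct $z,z'\in Z$. Then $\log|Z|\le K_\delta(1+H(\mathbf S))$, where
  $K_\delta$ depends only on~$\delta$.
\end{lem}

\begin{proof}
  Put $\Lambda=32/\delta$ and $P(S)=\Prb(\mathbf S=S)$. Fix $u$ for the moment,
  and write $g_u=\sum_ic_iz^{A_i\cup B_i}$ as above. Let $\mathcal A_i$ and
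  $\mathcal B_i$ be the families of sets $S\subset X$ that meet $A_i\cup B_i$
  in exactly $A_i$ and exactly $B_i$ respectively, and let $\alpha_i$ and
  $\beta_i$ be their probabilities. The map
  $S\mapsto S^i=S\triangle(A_i\cup B_i)$ is a bijection from $\mathcal A_i$ to
  $\mathcal B_i$, and $P(S^i)/\beta_i=P(S)/\alpha_i$. Let
  $$
  Y(S)=\sum_{i\,:\,S\in\mathcal A_i}|c_i|/\alpha_i\qquad\text{and}\qquad
  Y'(S)=\sum_{i\,:\,S\in\mathcal B_i}|c_i|/\beta_i\,.
  $$
  Events depending on disjoint parts of $X$ are independent, so
  \eqref{eq:spread} gives $\E(Y\mid\mathcal A_i)\le2$ and
  $\E(Y'\mid\mathcal B_i)\le2$. By Markov's inequality, the family
  $\mathcal A_i^*$ of those $S\in\mathcal A_i$ with $Y(S)\le\Lambda$ and
  $Y'(S^i)\le\Lambda$ has probability at least $(1-\delta/8)\alpha_i$.

  Define a matrix $M_u$, indexed by subsets of $X$, by
  $$
  \langle\psi,M_u\psi'\rangle=\sum_i\frac{c_i}{\sqrt{\alpha_i\beta_i}}
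  \sum_{S\in\mathcal A_i^*}\psi(S)\psi'(S^i).
  $$
  By Cauchy--Schwarz, the square of this is at most
  $\sum_{Y(S)\le\Lambda}Y(S)\psi(S)^2$ times
  $\sum_{Y'(S)\le\Lambda}Y'(S)\psi'(S)^2$. Hence $\|M_u\|\le\Lambda$. For
  $z\in\{-1,1\}^X$ consider the unit vector $\psi_z(S)=\sqrt{P(S)}\,z^S$. Then
  $\langle\psi_z,M_u\psi_z\rangle=\sum_ic_iz^{A_i\cup B_i}P(\mathcal A_i^*)/\alpha_i$,
  which is within $\delta/8$ of $g_u(z)$.

  Now let $\eta=\delta/(16\Lambda)$ and delete all coordinates $S$ with
  $-\log P(S)>(1+H(\mathbf S))/\eta^2$. At most $\exp\{(1+H(\mathbf S))/\eta^2\}$
  coordinates remain. Those deleted have total probability at most $\eta^2$,
  so $\langle\psi_z,M_u\psi_z\rangle$ changes by at most $2\Lambda\eta=\delta/8$.
  Call its new value $\tilde g_u(z)$, and extend $\tilde g_u$ multilinearly to
  $[-1,1]^X$. A value of the extension is an average of values at sign vectors.
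  So on the whole cube we have $|\tilde g_u-g_u|\le\delta/4$ and, for the
  truncated matrices,
  $$
  \sum_u\Gamma_u\sqrt{\nu(u)}\,\tilde g_u(z)\,\le\,
  \Bigl\|\sum_u\Gamma_u\sqrt{\nu(u)}\,M_u\Bigr\|.
  $$
  The right side has expectation $O(\Lambda\eta^{-1}\sqrt{1+H(\mathbf S)}\,)$. The
  vectors $(\sqrt{\nu(u)}\,\tilde g_u(z))_u$, $z\in Z$, are at distance at least
  $\delta/2$ from one another, so Sudakov's inequality completes the proof.
\end{proof}

\section{Container calculations}\label{sec:calc}

In this section we prove Theorem~\ref{thm:layer}. Let $G$ be as in the
theorem, let $0<\eps<1$, and put $m(v)=d(v)/e(G)=r\mu(v)$. The letter $K$
denotes positive constants, not always the same, that depend only on $r$, $h$,
$\phi$ and~$\eps$. We use admissibility in the following form: $\phi(h)=1$ and,
for at most $r-1$ numbers $t_i\in\{0,\ldots,h\}$,
\begin{equation}\label{eq:adm}
\textstyle\sum_i\phi(t_i)<1\quad\text{implies}\quad\sum_it_i\le h-1 .
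\end{equation}

\subsection{Schemes}

We work first with a random independent set $I$, having an arbitrary
distribution, and with entropy in place of the number of containers.

\begin{defn}
  A {\em scheme} is a sequence of random sets
  $\emptyset=D_0\subset D_1\subset\cdots\subset D_J\subset[n]\setminus I$, defined
  jointly with $I$ on a finite probability space. It has {\em cost} at most $c$
  if $H(D_j)\le c\lambda^{j+1}\log d$ for all~$j$. Let $\sigma$ be depth with
  respect to the chain $([n]\setminus D_j)_{j\ge1}$, and put
  $y(v)=\phi(\sigma(v))$. The {\em value} of the scheme is $\E\sum_vm(v)y(v)$.
\end{defn}

The main work is to show that a scheme of low value can be improved cheaply.

\begin{lem}\label{lem:incr}
  There are $K_0,\eta_0>0$, depending only on $r,h,\phi,\eps$, such that the
  following holds for large~$d$. Given a scheme of cost at most $c$ and value less
  than $1-\eps$, there is a scheme $(D'_j)$ on an extension of the probability
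  space, with $D'_j\supset D_j$ and cost at most $2c+K_0$, whose depth $\sigma'$
  satisfies
  $$
  \eta:=\sum_vm(v)\,\Prb(\sigma'(v)>\sigma(v))\,\ge\,\eta_0 .
  $$
\end{lem}

Here is the idea. We try to find an edge inside $I$, following edges whose
vertices have expected total $y$-value less than one. If a vertex of such an
edge is about to be excluded, we try to catch it in a random sample of~$I$,
and we reweight the edges for which this succeeds. By~\eqref{eq:adm}, the
sampling never makes the degrees too small. If the other vertices are likely
enough to survive, the lemmas of~\S\ref{sec:lemmas} let a fixed proportion of
the weight continue. Since $I$ is independent the search must fail, and the
only remaining reason is that many vertices were too unlikely to be in $I$ to
be sampled. Those vertices can be added to the scheme.

\subsection{The experiment}

Fix a scheme as in Lemma~\ref{lem:incr}. For $0\le j<\rho(v)$ let
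$t_j(v)=\min\{h,\rho(v)-j-1\}$. Then
\begin{equation}\label{eq:cap}
v\notin D_j\quad\text{implies}\quad\sigma(v)\le t_j(v).
\end{equation}
Say $v$ is {\em open} at level $j$ if $j<\rho(v)$ and $t_j(v)<h$. No vertex is
open at level~$0$. Put $p_t=\lambda^{-t}/2$. At most $\lambda^{j+t+1}$ open
vertices have $t_j(v)=t$, so
\begin{equation}\label{eq:ent}
\sum_{v\text{ open at level }j}H(p_{t_j(v)})\,\le\,K\lambda^{j+1}\log d .
\end{equation}
The {\em stops} of an edge $e$ are level $0$ and the levels $j$ such that
$0\le\rho(v)-j-1\le h$ for some $v\in e$. Although $J$ is unbounded, each edge
has at most $N=r(h+1)+1$ stops.

Let $\gamma_1=\eps/2$. Given $\gamma_i$, put $\bar\gamma_i=\gamma_i/(2r)$ and let
$\gamma_{i+1}$ be the least number $\gamma'$ supplied by Lemma~\ref{lem:poly} with
$\gamma=\bar\gamma_i$. The minimum is over the finitely many cases in which
$|U|\le r$, each $a_v$ is a positive value of~$\phi$, and $1-\theta$ is a sum
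of at most $r$ values of~$\phi$.

Let $\delta>0$ be small and $M\in\mathbb N$ be large; they will be chosen at the end, and the
constants $K$ do not depend on them. Information is revealed in levels
$j=0,1,\ldots,J$. At level $j$ we reveal $D_j$ and then hold $M$ {\em sessions}
in turn, one for each of $M$ {\em runs}. The runs obey the same rules and keep
separate records, but they share all that is revealed. We describe one run.
Let $b_j(v)$ and $b_j^+(v)$ be the conditional expectations of $y(v)$, given
everything revealed so far, at the start and at the end of its session at level~$j$.

For each {\em live} edge $e$, the run records a weight $w(e)$, a set
$U=U(e)\subset e$ of {\em unsettled} vertices, and a number $t_v=t_v(e)$ for each
{\em settled} vertex $v\in e\setminus U$. Initially every edge is live, with
$w(e)=1/e(G)$ and $U=e$. The session at level $j$ has four steps. They affect
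only the live edges having $j$ as a stop; in describing them, we suppose $j$ is the
$i$th stop of~$e$.

\medskip
{\em Step 1: testing.} If $i=1$, keep $e$ alive just when
$\sum_{v\in e}b_0(v)\le1-\gamma_1$. If $i>1$, then a polynomial $R_e$ and numbers
$a_v$ were chosen in Step~4 at the previous stop. Keep $e$ alive just when
$R_e(q)\le-\bar\gamma_{i-1}^2/2$, where $q_v=b_j(v)/a_v$. We show by induction, in
Lemma~\ref{lem:inv}, that an edge which is kept satisfies
\begin{equation}\label{eq:inv}
U\cap D_j=\emptyset,\qquad\rho(v)>j\ \text{ for }v\in U,\qquad
\sum_{v\in e\setminus U}\phi(t_v)+\sum_{v\in U}b_j(v)\le1-\gamma_i .
\end{equation}

\medskip
{\em Step 2: settling.} Remove from $U$ each $v$ with
$b_j(v)\ge\phi(t_j(v))-\bar\gamma_i$, and set $t_v=t_j(v)$. Afterwards
\begin{equation}\label{eq:inv2}
\sum_{v\in e\setminus U}\phi(t_v)+\sum_{v\in U}b_j(v)\le1-\gamma_i/2 .
\end{equation}
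In particular $t_v<h$, so the vertices just settled are open. Those left in $U$
have $\phi(t_j(v))>0$, and so $t_j(v)\ge1$.

\medskip
{\em Step 3: sampling.} Take each open vertex $v$ of $G$ in turn. Let
$t=t_j(v)$, and let $\pi$ be the probability that $v\in I$, given everything
revealed so far. Using fresh randomness we define $X(v,t)\in\{0,1\}$, and we reveal it.
\begin{itemize}
\item If $\pi\ge p_t$, then $X(v,t)=0$ when $v\notin I$, and $X(v,t)=1$ with
  probability $p_t/\pi$ when $v\in I$.
\item If $\pi<p_t$, we call $v$ {\em thin}. We reveal whether $v\in I$, and let
  $X(v,t)$ be an independent Bernoulli variable of mean~$p_t$.
\end{itemize}
If $v$ has just been settled in $e$, multiply $w(e)$ by $X(v,t)/p_t$ in the
first case and by zero in the second. Edges of weight zero cease to be live.

In both cases $X(v,t)$ has conditional mean $p_t$, so the variables $X(v,t)$,
for $v\in[n]$ and $0\le t<h$, are mutually independent. After this step, the settled
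vertices of a live edge all lie in~$I$. Since $I$ is independent, this means $U\ne\emptyset$.

\medskip
{\em Step 4: probing.} Let $R_e$ be the polynomial given by
Lemma~\ref{lem:poly} for the set $U$ and
$$
a_v=\phi(t_j(v)),\qquad x_v=b_j(v)/a_v,\qquad
\theta=1-\sum_{v\in e\setminus U}\phi(t_v),\qquad\gamma=\bar\gamma_i .
$$
The hypotheses hold by Step~2 and~\eqref{eq:inv2}. Order $U$ so that $a_v$ is
non-increasing. For $u\in U$, let $P_{e,u}$ be the polynomial obtained from
$a_u^{-1}\partial R_e/\partial q_u$ by putting $q_v=x_v$ for $v=u$ and for all $v$
preceding~$u$. Replace the variables $q_v$ by $x_v$ one at a time, in this
order. Concavity and Lemma~\ref{lem:poly}(iii) give
\begin{equation}\label{eq:tangent}
R_e(q)\,\le\,-\bar\gamma_i^2+\sum_{u\in U}P_{e,u}(q)\,(a_uq_u-b_j(u))
\qquad\text{for all }q\in[0,1]^U .
\end{equation}
Now do the following for each $i\in[N]$. For $u\in[n]$ and $q\in[0,1]^n$ let
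$$
\ell_j(u)=\sum_ew(e)\qquad\text{and}\qquad g_{j,u}(q)=\sum_ew(e)P_{e,u}(q),
$$
where the sums are over the live edges with $i$th stop $j$ and with $u\in U(e)$.
(We suppress $i$ in the notation.) Note that $|g_{j,u}|\le K\ell_j(u)$. Call $u$
{\em busy} if $\ell_j(u)\ge\lambda^{-1/2}m(u)$. Choose, by some fixed rule, a
smallest set $Z_j\subset[0,1]^n$ such that for each $q\in[0,1]^n$ there is $z\in Z_j$ with
$$
\sum_{u\text{ busy}}|g_{j,u}(q)-g_{j,u}(z)|\,\le\,\delta\sum_{u\text{ busy}}\ell_j(u).
$$
Reveal a point $z^j\in Z_j$ that maximises
$\sum_{u\text{ busy}}g_{j,u}(z^j)(y(u)-b_j(u))$. This ends the session.

\subsection{Properties of the experiment}

\begin{lem}\label{lem:inv}
  An edge that is live after Step~3 has a further stop, and the point $q$ at
  which it is then tested lies in $[0,1]^U$. Every edge kept in Step~1
  satisfies~\eqref{eq:inv}.
\end{lem}

\begin{proof}
  At the first stop \eqref{eq:inv} is clear. Suppose it holds at the $i$th stop
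  $j$, and that $e$ is live after Step~3. Let $v\in U$. Since $t_j(v)\ge1$, the
  level $\rho(v)-1$ is a later stop. So the next stop $j'$ exists, and
  $j'<\rho(v)$. By~\eqref{eq:cap} we know that $y(v)\le a_v$, so $q_v\in[0,1]$.

  If $\rho(v)-j-1\le h$ then $j'=j+1$, and otherwise $j'\le\rho(v)-h-1$. In either
  case $v\in D_{j'}$ would imply $\sigma(v)\ge t_j(v)$, and hence $q_v=1$. So
  Lemma~\ref{lem:poly}(iv) shows that, if $e$ is kept at $j'$, then
  $U\cap D_{j'}=\emptyset$ and $\sum_{v\in U}b_{j'}(v)\le\theta-\gamma_{i+1}$.
\end{proof}

\begin{lem}\label{lem:cheap}
  If $d$ is large then $\log|Z_j|\le K'\lambda^{j+1}\log d$, where $K'$ depends
  only on $r,h,\phi,\eps$ and~$\delta$.
\end{lem}

\begin{proof}
  We may assume that some vertex is busy. Consider a monomial of $P_{e,u}$, with
  support $S\subset U\setminus\{u\}$. We claim that $S$ is the union of two
  disjoint light sets. By Lemma~\ref{lem:poly}(ii) we have
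  $S\cup\{u\}\subset A\cup B\cup\{v\}$ with $A$ and $B$ light. If $v\notin S$ the
  claim is clear. If $v\in S$ then $v$ comes after $u$, so $a_v\le a_u$, and $u$
  lies in $A$, say. Replacing $u$ by $v$ in $A$ leaves it light, and the claim
  follows.

  So write $S=A\cup B$, with $A$ and $B$ disjoint and light, and let
  $t=\sum_{v\in e\setminus U}t_v$. The set $(e\setminus U)\cup A$ omits $u$, so
  \eqref{eq:adm} applies and gives
  \begin{equation}\label{eq:budget}
  t+\sum_{v\in A}t_j(v)\le h-1 .
  \end{equation}
  The same holds for~$B$. In particular, the vertices of $S$ are open.

  We apply Lemma~\ref{lem:net}. Let $X$ have two elements for each open vertex $v$,
  standing for $q_v$ and $q_v^2$, and give both the probability $p_{t_j(v)}$. Then
  each $g_{j,u}$ is a multilinear polynomial in the variables of~$X$. Let
  $K_1\ge1$ be a constant bounding the sum of the absolute values of the
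  coefficients of any $P_{e,u}$. We claim that $g_{j,u}/(K_1\ell_j(u))$ is spread
  when $u$ is busy.

  Its coefficients certainly have absolute values summing to at most one. We
  have $w(e)\le2^r\lambda^t/e(G)$ and $\ell_j(u)\ge\lambda^{h-1/2}/e(G)$, so a term
  coming from $e$ has coefficient at most $2^r\lambda^{t-h+1/2}$ in absolute value.
  By~\eqref{eq:budget}, both $p(A,B)$ and $p(B,A)$ are at least
  $2^{-r}\lambda^{t-h+1}$. Since $G$ is simple, terms from different edges have no
  variable in common, and each edge supplies at most $3^r$ terms. So the sum
  in~\eqref{eq:spread} is at most $12^r\lambda^{-1/2}\le1$, as claimed.

  Take $\nu$ proportional to $\ell_j$ on the busy vertices. A maximal
  $\delta/K_1$-separated set of points $q$, in the sense of Lemma~\ref{lem:net}, has
  the property required of~$Z_j$. The bound now follows from that lemma
  and~\eqref{eq:ent}.
\end{proof}

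We also need to know that the weight does not pile up on a few vertices. Define
$$
L(u)=\frac1{e(G)}\sum_{e\ni u}\ \sum_{S\subset e\setminus\{u\}}\ \sum_{(t_v)}\
\prod_{v\in S}\frac{X(v,t_v)}{p_{t_v}}\,,
$$
where $(t_v)_{v\in S}$ runs over non-negative integers with sum at most $h-1$.
By~\eqref{eq:inv2} and~\eqref{eq:adm}, until the moment when $w(e)$ is multiplied by the factor
for $u$, it is at most the contribution of $e$ to $L(u)$. In particular, for
each fixed $i$, we have $\sum_j\ell_j(u)\le L(u)$.

\begin{lem}\label{lem:load}
  $\E L(u)^2\le Km(u)^2$.
\end{lem}

\begin{proof}
  Each product has mean $1$ and second moment at most $2^rd$, and each edge
  contributes at most $K$ products. The contributions of different edges are
  independent, because $G$ is simple. Thus
  $e(G)^2\,\E L(u)^2\le Kd(u)^2+Kd\cdot d(u)$, and $d\le d(u)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:incr}}

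Let $D'_j$ consist of $D_j$ together with all vertices that, in some session at
a level at most $j$, were thin and were found not to lie in~$I$. This is a
scheme. The set $D'_j$ is determined by what has been revealed up to the end
of level~$j$. In Step~3 a vertex contributes conditional entropy at most
$2H(p_t)$. So, by~\eqref{eq:ent} and Lemma~\ref{lem:cheap}, level $j$
contributes at most $(c+K_0/2)\lambda^{j+1}\log d$, where $K_0$ depends only on
$r,h,\phi,\eps,\delta$ and~$M$. Summing over levels, with $\lambda\ge2$, shows
that the new scheme has cost at most $2c+K_0$.

It remains to bound $\eta$ from below. The conditional expectations of $y(u)$
form a martingale in $[0,1]$, and the sessions occupy disjoint intervals of
time. By the orthogonality of martingale increments, one of the $M$ runs satisfies
\begin{equation}\label{eq:quiet}
\sum_um(u)\sum_j\E\,(b^+_j(u)-b_j(u))^2\,\le\,r/M .
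\end{equation}
We consider only this run. Let $W_i$ be the expected total weight of the edges that are live
after Step~1 at their $i$th stop, and let $W_i'$ be the same after Step~3. The
mean of $\sum_{v\in e}b_0(v)$ over all edges has expectation equal to the value
of the scheme, so Markov's inequality gives $W_1\ge\eps/2$. On the other hand
$W_{N+1}=0$. We estimate the two ways in which weight is lost.

\medskip
{\em Loss in sampling.} The factor for a vertex that is not thin has
conditional mean one. Let $\Theta_v$ be the event that $v$ is thin in this run at some level
$j$ for which $v\notin D_j$. Then $W_i-W'_i\le\E\sum_v\one_{\Theta_v}L(v)$. On the
first such occasion, $v\notin I$ with conditional probability at least $1/2$, and
in that case $\sigma'(v)\ge t_j(v)+1>\sigma(v)$ by~\eqref{eq:cap}. So
$\Prb(\Theta_v)\le2\,\Prb(\sigma'(v)>\sigma(v))$. By Lemma~\ref{lem:load} and
Cauchy--Schwarz,
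\begin{equation}\label{eq:loss1}
W_i-W_i'\,\le\,K\sum_vm(v)\sqrt{\Prb(\Theta_v)}\,\le\,K\sqrt\eta\,.
\end{equation}

\medskip
{\em Loss in testing.} Fix $i$. Let $e$ be live after Step~3 at its $i$th stop
$j$, let $j'$ be its next stop, and let $q_v=b_{j'}(v)/a_v$. We have
$R_e(q)\ge-\bar\gamma_i^2/2$ if $e$ fails the test at $j'$, and $R_e(q)\ge-K$ in
any case. Multiply~\eqref{eq:tangent} by $w(e)$, sum over these edges and take expectations,
to obtain
\begin{equation}\label{eq:loss2}
\tfrac12\bar\gamma_i^2W'_i\,\le\,KW_{i+1}+\mathcal E,\qquad\text{where }\
\mathcal E=\E\sum_e\sum_{u\in U(e)}w(e)P_{e,u}(q)(b_{j'}(u)-b_j(u)).
\end{equation}
If $P_{e,u}$ is not constant then, as we saw in Lemma~\ref{lem:cheap}, some
vertex of $U$ is open at level $j$, and so $j'=j+1$. If $P_{e,u}$ is constant then
$w(e)P_{e,u}$ is known by the end of the session at level $j$, so replacing
$b_{j'}(u)$ by $b_{j+1}(u)$ does not alter the expectation. Hence
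$$
\mathcal E=\E\sum_j\sum_ug_{j,u}(q^j)\,(b_{j+1}(u)-b_j(u)).
$$
Here $q^j_v=b_{j+1}(v)/\phi(t_j(v))$ if $v$ is unsettled in one of the edges
concerned at level $j$, and $q^j_v=0$ otherwise.

By Cauchy--Schwarz, the terms in which $u$ is not busy contribute at most
$$
K\sum_u\E\Bigl[\bigl(\lambda^{-1/2}m(u)L(u)\bigr)^{1/2}
\Bigl(\sum_j(b_{j+1}(u)-b_j(u))^2\Bigr)^{1/2}\Bigr]\,\le\,K\lambda^{-1/4}.
$$
For the busy terms at level $j$, note that $q^j$ is known at the start of the run's
session at level $j+1$, and that $z^j$ is known at the end of its session at level~$j$. With all
sums taken over busy~$u$, the choice of $Z_j$ and $z^j$ gives
\begin{align*}
\E\sum_ug_{j,u}(q^j)(b_{j+1}(u)-b_j(u))
&=\E\sum_ug_{j,u}(q^j)(y(u)-b_j(u))\\
&\le\E\sum_ug_{j,u}(z^j)(y(u)-b_j(u))+\delta\,\E\sum_u\ell_j(u)\\
&=\E\sum_ug_{j,u}(z^j)(b^+_j(u)-b_j(u))+\delta\,\E\sum_u\ell_j(u).
\end{align*}
The sum of this over $j$ is at most
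$$
K\sum_u\E\Bigl[L(u)\max_j|b_j^+(u)-b_j(u)|\Bigr]+\delta\sum_u\E L(u)
\,\le\,K(M^{-1/2}+\delta),
$$
by Lemma~\ref{lem:load}, Cauchy--Schwarz and~\eqref{eq:quiet}.

\medskip
Combining these bounds with~\eqref{eq:loss1} and~\eqref{eq:loss2}, we find that
$$
W_i\,\le\,K\bigl(W_{i+1}+\sqrt\eta+\lambda^{-1/4}+M^{-1/2}+\delta\bigr)
$$
for $1\le i\le N$. Since $N$ is a constant and $W_{N+1}=0$, it follows that
$\eps/2\le W_1\le K(\sqrt\eta+\lambda^{-1/4}+M^{-1/2}+\delta)$. Choose $\delta$ and
$M$ so that $K(M^{-1/2}+\delta)\le\eps/8$. For large $d$ we then have
$\eta\ge(\eps/4K)^2$. \qed

\subsection{Proof of Theorem~\ref{thm:layer}}

Begin with the scheme in which every $D_j$ is empty, and apply
Lemma~\ref{lem:incr} repeatedly. Each application raises $\E\sum_vm(v)\sigma(v)$ by
at least $\eta_0$, and this quantity cannot exceed $rh$. So, for every
distribution of $I$, there is a scheme of cost at most $K$ and value at least
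$1-\eps$. We now remove the distribution.

For $j\in[J]$ let $V_j=\{v:1\le\rho(v)-j\le h\}$, so $|V_j|\le\lambda^{j+h}$. Put
$$
f_j(D)=\sum_{v\in D\cap V_j}m(v)\bigl(\phi(\rho(v)-j)-\phi(\rho(v)-j-1)\bigr).
$$
Then $\sum_jf_j(V_j)=r$, and $\sum_jf_j(D_j)=\sum_vm(v)\phi(\sigma(v))$ for any
increasing sequence $(D_j)$. Call a sequence of families
$\D_j\subset\mathcal P(V_j)$ a {\em book} if $\emptyset\in\D_j$ and
$|\D_j|\le1+\exp(\lambda^{j+3/2})$ for each~$j$. Given a book and an independent set $I$, let
$F_j(I)=\max\{f_j(D):D\in\D_j,\ D\cap I=\emptyset\}$.

Given a distribution of $I$, take a scheme as above. Let $\D_j$ consist of
$\emptyset$ and the values of $D_j\cap V_j$ that have probability at least
$\exp(-\lambda^{j+3/2})$. By Markov's inequality,
$\Prb(D_j\cap V_j\notin\D_j)\le H(D_j)/\lambda^{j+3/2}\le\eps$ for large~$d$. So this book has
$\E\sum_jF_j(I)\ge1-(r+1)\eps$. By the minimax theorem for finite games, there is a random book
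such that $\E\sum_jF_j(I)\ge1-(r+1)\eps$ for every fixed independent set~$I$.

Since $0\le F_j(I)\le f_j(V_j)$, the event $F_j(I)\ge\E F_j(I)-\eps f_j(V_j)$ has
probability at least~$\eps$. It depends on $I$ only through $I\cap V_j$. Let
$\D_j^*$ be the union of $\lceil\lambda^{j+h}/\eps\rceil$ independent copies of
$\D_j$. Because $2^{|V_j|}\exp(-\lambda^{j+h})<1$, we can fix $\D^*_j$ so that, for
every independent $I$, it contains a set $D_j^*$ disjoint from $I$ with
$f_j(D^*_j)\ge\E F_j(I)-\eps f_j(V_j)$.

Put $C_j=[n]\setminus(D_1^*\cup\cdots\cup D_j^*)$. This is a chain whose members
contain $I$, and its depth satisfies
$r\sum_v\mu(v)\phi(\sigma(v))\ge\sum_jf_j(D_j^*)\ge1-(2r+1)\eps$. The number of
possibilities for $C_j$ is at most $\prod_{i\le j}|\D_i^*|$, which is at most $\exp(\lambda^{j+2})$
when $d$ is large. Replacing $\eps$ by $\eps/3$ gives the theorem. \qed

\section{List colourings}\label{sec:list}

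As in~\cite[\S8]{ST}, the lists are chosen at random. Suppose that many
vertices are excluded, by a short description, from a proportion $x$ of the
colour classes. Then about a proportion $x^\ell$ of them will receive a list
consisting only of excluded colours, and a union bound over descriptions shows
that no colouring can look like this. The next lemma makes this argument at
all depths at once.

\begin{lem}\label{lem:lists}
  Fix $h\in\mathbb N$ and $\kappa>0$. Let $D$ be large, and define ranks and
  depths using $\lambda=D^{1/h}$. Let $\mu$ be a probability measure on $[n]$ with
  $1/D\ge\mu(1)\ge\cdots\ge\mu(n)$. Suppose that to each independent set of $G$ is
  assigned a chain of supersets $C_j\in\C_j$, where $\log|\C_j|\le\lambda^{j+2}$. If
  $\chi_l(G)\le(\log D)/\kappa$, then there are independent sets $I_1,\ldots,I_t$
  whose chains have depths $\sigma_1,\ldots,\sigma_t$ satisfying
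  $$
  \frac1t\sum_{i=1}^t\mu\{v:\sigma_i(v)\ge s\}\,\le\,e^{-\kappa(s-5)/h}+3/\lambda
  \qquad\text{for all }s\in[h].
  $$
\end{lem}

\begin{proof}
  Let $\ell=\lfloor(\log D)/\kappa\rfloor$ and $t=\ell^3$. Give the vertices
  independent, uniformly chosen, lists of $\ell$ colours from~$[t]$. Only $s>5$
  needs attention. Put $x_s=e^{-\kappa(s-5)/h}$. A list lies inside a given set of
  at least $x_st$ colours with probability at least
  $(x_s-\ell/t)^\ell\ge x_s^\ell/2\ge\lambda^{5-s}/2$.

  Given $s$, a rank $\rho=j+s$ and a tuple $(C^1,\ldots,C^t)\in\C_j^t$, let
  $B_\rho$ be the set of vertices of rank $\rho$ that lie outside at least $x_st$
  of the sets~$C^i$. If $|B_\rho|\ge\lambda^{\rho-2}$, the probability that every
  $v\in B_\rho$ has a colour $i$ in its list with $v\in C^i$ is at most
  $\exp(-\lambda^{j+3}/2)$. Since
  $h\sum_{j\ge1}\exp(t\lambda^{j+2}-\lambda^{j+3}/2)<1$, we can fix lists for which
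  none of these events occurs.

  Colour $G$ from these lists and let $I_1,\ldots,I_t$ be the colour classes. Fix
  $s$ and take the tuples from their chains. Then $|B_\rho|<\lambda^{\rho-2}$ for
  every $\rho$, and $\bigcup_\rho B_\rho$ is the set of $v$ such that
  $\sigma_i(v)\ge s$ for at least $x_st$ colours~$i$. It is enough to show that this
  set has measure at most $3/\lambda$. Now $\mu(B_{h+1})\le\lambda^{h-1}/D=1/\lambda$.
  The union $B$ of the other $B_\rho$ satisfies $|B\cap[w]|\le2w/\lambda$ for
  all~$w$. Being non-increasing, $\mu$ is a mixture of uniform measures on the
  sets $[w]$, so $\mu(B)\le2/\lambda$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:chil}]
  Fix $\kappa>\kappa_r$. Recall~\eqref{eq:kappa} and put $a=\log(r/k\beta)>0$, so that
  $\kappa_r=ka+\omega$. Let $Y$ be uniform on $[0,1]$ and let
  $\Psi(z)=\Prb(a+\omega Y\le z)$. Thus $\Psi(z)=\min\{1,(z-a)_+/\omega\}$ if
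  $\omega>0$, and $\Psi$ is the indicator of $z\ge a$ if $\omega=0$. In both cases
  $z_1+\cdots+z_k\ge\kappa_r$ implies $\sum_i\Psi(z_i)\ge1$. So
  $\phi(s)=\Psi(\kappa_rs/h)$ is admissible for every~$h$. Moreover
  $$
  \E e^{-a-\omega Y}=1/r ,
  $$
  because the left side equals $k(\beta-\alpha)/(r\omega)$ if $\omega>0$, and
  $\beta=1/k$ if $\omega=0$. Let $Z$ be an exponential variable of mean one,
  independent of~$Y$. Then
  \begin{equation}\label{eq:ramp}
  \E\,\Psi\Bigl(\frac{\kappa_r}h\Bigl(5+\frac{hZ}\kappa\Bigr)\Bigr)
  \,\le\,e^{5\kappa/h}\,\E e^{-(\kappa/\kappa_r)(a+\omega Y)}
  \,\le\,\frac1r\,e^{5\kappa/h-(\kappa/\kappa_r-1)a}.
  \end{equation}
  Fix $h$ so large, and $\eps>0$ so small, that this is at most $1/r-2\eps$.

  Let $G$ be simple, with large average degree $d$, and put $D=d/r$. By passing to
  a subgraph we may assume that the minimum degree is at least~$D$. Label the
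  vertices in order of non-increasing degree. Each $v$ has at least $d(v)$
  neighbours, so $\mu(v)\le1/D$. Apply Theorem~\ref{thm:layer} with $D$ in place of~$d$,
  and suppose that $\chi_l(G)\le(\log D)/\kappa$. For the sets given by
  Lemma~\ref{lem:lists}, the average of $\mu\{\sigma_i\ge s\}$ is at most
  $\Prb(5+hZ/\kappa\ge s)+3/\lambda$. Multiply by $\phi(s)-\phi(s-1)$ and sum
  over~$s$. By~\eqref{eq:ramp},
  $$
  \frac1r-\eps\,\le\,\frac1t\sum_{i=1}^t\sum_v\mu(v)\phi(\sigma_i(v))
  \,\le\,\frac1r-2\eps+\frac3\lambda\,,
  $$
  which is false for large~$d$. So $\chi_l(G)>\log(d/r)/\kappa$, and
  $\kappa>\kappa_r$ was arbitrary.
\end{proof}

For Theorem~\ref{thm:chil2} we make chains out of online containers.

\begin{proof}[Proof of Theorem~\ref{thm:chil2}]
  Label the vertices in order of non-increasing degree, and let $k=r-1$. Fix
  $\kappa>\log r$, then $h$ with $e^{-\kappa(h-5)/h}<1/r$, and a small $\eps>0$. Put
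  $D=d^{1/k-3\eps}$ and $\lambda=D^{1/h}$. Note that $\mu(v)\le d^{(2)}(v)/d\le1/D$.
  Apply Theorem~\ref{thm:online} with $\tau=d^{-1/k+\eps}$ and $\zeta=2d^{-\eps}$. We
  have $\delta_j\le d^{-(j-1)\eps+o(1)}$, so each independent set lies in some $C(T)$ with
  $\mu(T)\le1/D$ and $\mu(C(T))\le1-1/r+o(1)$.

  Let $w_j$ be the largest integer $w\le\min\{n,\lambda^{j+h}\}$ with
  $|T\cap[w]|\le\lambda^{j+1}$, and let $C_j=C(T)\cup([n]\setminus[w_j])$. These sets
  form a chain. As $C$ is online, $C_j$ is determined by $w_j$ and $T\cap[w_j]$. So
  there are at most $\lambda^{j+h}(e\lambda^{h-1})^{\lambda^{j+1}}\le\exp(\lambda^{j+2})$
  possibilities for it.

  A vertex $v\notin C(T)$ of rank $j+h$ has depth $h$ unless
  $|T\cap[v]|>\lambda^{j+1}\ge\lambda v/D$. By~\cite[Lemma~7.1]{ST}, a non-increasing
  measure satisfies $\mu\{v:|T\cap[v]|\ge xv\}\le\mu(T)/x$ for $x>0$. So the
  exceptional vertices have measure at most $1/\lambda$, and every chain has
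  $\mu\{\sigma=h\}\ge1/r-o(1)$. Lemma~\ref{lem:lists} with $s=h$ now shows that
  $\chi_l(G)>(\log D)/\kappa$ for large~$d$. Letting $\eps\to0$ and
  $\kappa\to\log r$ completes the proof.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The constant $\kappa_r$}

Given $r$ total orderings of a finite set, associate with each element a vector
$x\in(0,1]^r$, where $x_i$ is the proportion of elements that are at most it in the
$i$th ordering. Take the product of the $r-1$ smallest coordinates of $x$, and
maximise over the elements. The number $f(r,0)$ of~\cite{MT} is the infimum of this
maximum over all finite sets and orderings. As stated in~\S\ref{sec:applics},
M\'eroueh and Thomason~\cite[\S\S1--2]{MT} prove that for large $d$ there are simple
$d$-regular $r$-graphs with $\chi_l=(1+o(1))\log d/\log(1/f(r,0))$.

Our lower bound therefore implies $f(r,0)\ge e^{-\kappa_r}$, and the next lemma
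completes the proof of Theorem~\ref{thm:chil}. The coupling in its proof is due to
Wang and Wang~\cite{WW}. We need their theorem that, if a distribution on
$[0,\omega]$ has a non-increasing density and mean at least $\omega/k$, then there are $k$
random variables with this distribution whose sum is constant.

\begin{lem}
  $f(r,0)\le e^{-\kappa_r}$.
\end{lem}

\begin{proof}
  We first find $Y_1,\ldots,Y_k$, each uniform on $[0,1]$, whose product is almost
  surely at most $\alpha\beta^{k-1}$. For $k=1$ there is nothing to do, and for $k=2$ we
  take $Y_2=1-Y_1$. Let $k\ge3$. The function $k(e^z-1)/(e^z+k-1)-z$ vanishes at
  zero, increases for $1<e^z<(k-1)^2$, and tends to $-\infty$. So
  $e^\omega>(k-1)^2$, which means $\alpha<1/(k(k-1))$.

  With probability $k\alpha$, choose $y$ uniformly in $[0,\alpha]$, and let one random
  coordinate equal $y$ and the others $1-(k-1)y$. The product $y(1-(k-1)y)^{k-1}$
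  increases for $y\le1/(k(k-1))$, so it is at most $\alpha\beta^{k-1}$. With the
  remaining probability $\beta-\alpha$, let each coordinate be uniform on
  $[\alpha,\beta]$. Then $\log(\beta/Y_i)$ has a decreasing density on $[0,\omega]$,
  and its mean is $1-\omega\alpha/(\beta-\alpha)=1-k\alpha=\omega/k$. So the coordinates
  can be coupled to have product exactly $\beta^ke^{-\omega}=\alpha\beta^{k-1}$.
  Overall each $Y_i$ is uniform on $[0,1]$.

  Multiply each $Y_i$ by $k/r$, adjoin a variable uniform on $[k/r,1]$, and permute the
  $r$ coordinates at random. Every coordinate of the resulting vector is uniform on
  $[0,1]$, and the $r-1$ smallest have product at most
  $(k/r)^k\alpha\beta^{k-1}=e^{-\kappa_r}$. Take many independent copies of this
  vector and order them by each coordinate in turn. By the Glivenko--Cantelli
  theorem, the relative positions differ from the coordinates by an amount tending
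  uniformly to zero. The lemma follows.
\end{proof}

\subsection{Online containers need not be sparse}

Iteration produces containers that span few edges. The following example, based
on the Hadamard code, shows that no online construction with $\mu(T)$ small can do
the same. So Theorem~\ref{thm:online}(c) cannot be strengthened to the assertion that
$e(G[C(T)])$ is small.

\begin{prop}\label{prop:had}
  Let $\eta_N\to0$. For each $N$ there is a simple $3$-graph $G$ of minimum degree
  $N$, with ordered vertices, having this property. For every online function $C$
  there is an independent set $I$ such that $e(G[C(T)])\ge(1/4-o(1))e(G)$ whenever
  $I\subset C(T)$ and $\mu(T)\le\eta_N$.
\end{prop}

\begin{proof}
  The vertex set is $[N]$ followed by two copies of $\mathbb F_2^N$. The edges are
  the $N2^N$ triples $(i,x,x+e_i)$, where $e_i$ is the $i$th basis vector. For
  $A\subset[N]$, let $I_A$ consist of $A$ and all $x$, in either copy, with
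  $\sum_{i\in A}x_i=0$. This set is independent.

  If $\mu(T)\le\eta_N$ then $|T\cap[N]|\le3\eta_NN$. So there are at most $2^{\xi N}$
  possible sets $C(T)\cap[N]$, for some $\xi\to0$ with $\xi N\to\infty$. Those of
  size at most $(1-2\xi)N$ have only $o(2^N)$ subsets between them. Choose $A$ of
  size $(1/2+o(1))N$ that is not one of these subsets. If $I_A\subset C(T)$, then
  $C(T)$ contains $(1/2-o(1))N$ vertices $i\in[N]\setminus A$, and it contains half
  of the edges at each of them.
\end{proof}

\section{Postscript}

Our results are sharp in their leading terms only. For $r=2$ the leading term in
Theorem~\ref{thm:online} is already in~\cite{ST}, with an error linear in the
co-degree function rather than its square root. When the online property is not
needed and $r$ is large, the theorems of~\cite{CS,CC} remain the ones to use. The
threshold for $d$ in Theorem~\ref{thm:layer} is independent of~$n$ but is very
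large, and we have not estimated the error term in Theorem~\ref{thm:chil}.
Finally, Theorem~\ref{thm:layer} is proved only for simple hypergraphs. Simplicity
enters in Lemmas~\ref{lem:cheap} and~\ref{lem:load}, and it would be of interest to
have a version that takes account of general co-degrees.

\end{document}
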